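\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{again1}{Theorem \ref{thm:Rnk}}
\newtheorem*{again3}{Theorem \ref{thm:Griffin}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ida}{\mathfrak{a}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\sch}{\mathsf{s}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Betti}{\mathrm{Betti}}
\newcommand{\BFrob}{\mathrm{BFrob}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\defn}[1]{\textbf{#1}}

\title{Syzygies of generalized coinvariant algebras}
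\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The coinvariant ring of the symmetric group is a complete intersection, so a Koszul complex resolves it. Its generalizations $R_{n,k}$, due to Haglund, Rhoades, and Shimozono, are not complete intersections for $1<k<n$.

We construct the minimal free resolution of $R_{n,k}$ for all $n$ and $k$ over any field. In characteristic zero only hook representations occur among the syzygies, and each has a product formula for its graded multiplicity. The same construction resolves the $r$-Stirling and wreath product versions of $R_{n,k}$. We also express the equivariant Betti numbers of Griffin's rings $R_{n,\lambda,k}$, for all $\lambda$ and all $k>\ell(\lambda)$, in terms of those of the Garsia--Procesi rings.
\end{abstract}

\section{Introduction and Background}\label{sec:intro}

Let $S=\kk[x_1,\dots,x_n]$ be a polynomial ring over a field, with maximal ideal $\mm=(x_1,\dots,x_n)$. A graded free resolution of an $S$-module $M$ is \defn{minimal} if its differentials have entries in $\mm$. Its generators are then counted by the \defn{Betti numbers} $\beta_{i,j}=\dim\Tor_i^S(M,\kk)_j$, which we collect in the polynomial
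$$\Betti(M)=\sum_{i,j}\beta_{i,j}\,y^iq^j.$$
If $\kk=\QQ$ and the symmetric group $\symm_n$ acts compatibly on $M$, we can record more by setting
$$\BFrob(M)=\sum_{i,j}\Frob\big(\Tor_i^S(M,\QQ)_j\big)\,y^iq^j.$$
Here the Frobenius map $\Frob$ sends the irreducible representation $V_\lambda$ to the Schur function $\sch_\lambda$. We abbreviate
$$K(a,b)=\prod_{j=a}^{b}(1+yq^j),$$
an empty product being $1$.

For example, the \defn{coinvariant ring} $R_n=S/(e_1,\dots,e_n)$ is resolved by the Koszul complex on the elementary symmetric polynomials, so $\BFrob(R_n)=K(1,n)\,\sch_{(n)}$. Our aim is to carry out the corresponding computation for the generalizations of $R_n$ described below.

\subsection{The rings $R_{n,k}$}

For $1\le k\le n$, Haglund, Rhoades, and Shimozono \cite{HRS} introduced the \defn{generalized coinvariant algebra}
$$R_{n,k}=S/I_{n,k},\qquad I_{n,k}=(x_1^k,\dots,x_n^k,\ e_n,e_{n-1},\dots,e_{n-k+1}).$$
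Over $\QQ$, it is a graded version of the action of $\symm_n$ on ordered set partitions of $[n]=\{1,\dots,n\}$ with $k$ blocks. Up to a sign twist and a reversal of degrees, its graded Frobenius character is the symmetric function of the Delta Conjecture at $t=0$. Pawlowski and Rhoades \cite{PR} showed that it is the cohomology ring of the variety of $n$-tuples of lines spanning $\mathbb{C}^k$.

Monomial bases, Gr\"obner bases, and the graded character of $R_{n,k}$ were all found in \cite{HRS}. To our knowledge, its Betti numbers have been available only for three values of $k$. For $k=1$ and $k=n$ the ring is a complete intersection. For $k=2$ and $\kk=\QQ$ the ideal is generated by the squares $x_i^2$ and $(x_1+\dots+x_n)^{n-1}$. This case is covered by Dannetun's work \cite{Dannetun} on ideals generated by $n+1$ powers of general linear forms.

\subsection{Variations on $R_{n,k}$}

We will treat three related families at the same time. The first appears in the inductive arguments of \cite{HRS}. For $0\le s\le\min(k,n)$, let
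$$R_{n,k,s}=S/(x_1^k,\dots,x_n^k,\ e_n,\dots,e_{n-s+1}).$$
The second consists of the \defn{$r$-Stirling rings} of Rhoades and Wilson \cite{RW}. For $1\le r\le k\le n$, let
$$R^{(r)}_{n,k}=R_{n,k}/\big(h_{k-r+1}(x_1,\dots,x_r),\dots,h_k(x_1,\dots,x_r)\big),$$
where $h_j$ is a complete homogeneous symmetric polynomial. Note that $R^{(1)}_{n,k}=R_{n,k}$.

The third is attached to the wreath product $G=G(r,1,n)$. Writing $e_j(\mathbf{x}^r)=e_j(x_1^r,\dots,x_n^r)$, Chan and Rhoades \cite{CR} define
\begin{align*}
R^G_{n,k}&=S/\big(x_1^{kr+1},\dots,x_n^{kr+1},\ e_n(\mathbf{x}^r),\dots,e_{n-k+1}(\mathbf{x}^r)\big),\\
S^G_{n,k}&=S/\big(x_1^{kr},\dots,x_n^{kr},\ e_n(\mathbf{x}^r),\dots,e_{n-k+1}(\mathbf{x}^r)\big).
\end{align*}

\subsection{The rings $R_{n,\lambda,k}$}

Let $\kk=\QQ$, and let $\lambda$ be a nonempty partition with $|\lambda|\le n$, with $\ell(\lambda)$ rows and conjugate $\lambda'$. Put
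$$p(c)=\lambda'_{c+1}+\lambda'_{c+2}+\cdots.$$
Let $I_{n,\lambda}$ be generated by the polynomials $e_d(x_j:j\in J)$ with $J\subseteq[n]$ and $d>|J|-p(n-|J|)$. For $k\ge\ell(\lambda)$, Griffin \cite{Griffin} defines
$$R_{n,\lambda}=S/I_{n,\lambda},\qquad R_{n,\lambda,k}=R_{n,\lambda}/(x_1^k,\dots,x_n^k).$$
Thus $R_{n,(1^s),k}=R_{n,k,s}$. When $n=|\lambda|$, both rings equal the \defn{Garsia--Procesi ring} $R_\lambda$, which is the cohomology ring of a Springer fiber \cite{DP,Tanisaki,GP}. In general, $R_{n,\lambda,k}$ is the cohomology ring of a $\Delta$-Springer variety \cite{GLW}, and $R_{n,\lambda}$ is the coordinate ring of the intersection of a rank variety with the diagonal matrices \cite{Griffin}.

The Betti numbers of $R_\lambda$ for a hook $\lambda$ were found by Biagioli, Faridi, and Rosas \cite{BFR}, and Galetto \cite{Galetto} determined their $\symm_n$-structure. When $\lambda$ has one row the ideals above are monomial, and the formula of Murai and Raicu \cite{MR} applies.

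\subsection{Main results}

We first determine all syzygies of $R_{n,k}$.

\begin{theorem}\label{thm:Rnk}
Let $1\le k\le n$. Over $\QQ$ we have
$$\BFrob(R_{n,k})=(1+yq^k)\sum_{m=0}^{n-k}y^mq^{km}\,K(n-m-k+1,\,n-m-1)\ \sch_{(n-m,1^m)}.$$
Over any field, $\Betti(R_{n,k})$ is obtained by replacing $\sch_{(n-m,1^m)}$ with $\binom{n-1}{m}$.
\end{theorem}

In particular, the $i$-th module in the minimal resolution has rank
$$\sum_{m=0}^{n-k}\binom{n-1}{m}\binom{k}{i-m}.$$
The proof produces the differentials explicitly, and it also gives the multiplication on $\Tor^S(R_{n,k},\kk)$ (Corollary \ref{cor:product}).

Figure \ref{fig:table} shows the case $n=5$, $k=3$. There $V_{(3,1,1)}$ occurs in internal degree $9$ in both $\Tor_3$ and $\Tor_4$. These two copies cancel in the Euler characteristic, so they cannot be detected from the graded character of $R_{5,3}$.

\begin{figure}[ht]
$$\begin{array}{c|cccccc}
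 &0&1&2&3&4&5\\ \hline
0&1&\cdot&\cdot&\cdot&\cdot&\cdot\\
1&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
2&\cdot&6&\cdot&\cdot&\cdot&\cdot\\
3&\cdot&1&4&\cdot&\cdot&\cdot\\
4&\cdot&\cdot&15&6&\cdot&\cdot\\
5&\cdot&\cdot&2&14&6&\cdot\\
6&\cdot&\cdot&\cdot&10&6&\cdot\\
7&\cdot&\cdot&\cdot&1&10&6
\end{array}$$
\caption{The Betti table of $R_{5,3}$. Column $i$ and row $j$ contain $\beta_{i,i+j}$.}
\label{fig:table}
\end{figure}

The same complex resolves the three variations.

\begin{theorem}\label{thm:variations}
The following formulas hold over any field, with $s<k$ in \eqref{eq:Rnks}:
\begin{align}
\Betti(R_{n,k,s})&=\sum_{m=0}^{n-s}\binom{n}{m}y^mq^{km}\,K(n-m-s+1,\,n-m),\label{eq:Rnks}\\
\Betti(R^{(r)}_{n,k})&=K(k-r+1,k)\sum_{m=0}^{n-k}\binom{n-r}{m}y^mq^{km}\,K(n-m-k+1,\,n-m-r),\label{eq:Stirling}\\
\Betti(R^G_{n,k})&=\sum_{m=0}^{n-k}\binom{n}{m}y^mq^{(kr+1)m}\prod_{j=n-m-k+1}^{n-m}(1+yq^{rj}).\label{eq:wreath}
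\end{align}
Moreover, $\Betti(S^G_{n,k})$ is obtained from $\Betti(R_{n,k})$ by the substitution $q\mapsto q^r$. Over $\QQ$, replacing $\binom nm$ with $\sch_{(1^m)}\sch_{(n-m)}$ in \eqref{eq:Rnks} gives $\BFrob(R_{n,k,s})$.
\end{theorem}

Our last theorem concerns an arbitrary shape $\lambda$. Write $\lambda\cup1^c$ for the partition obtained by adding $c$ parts equal to $1$. The Betti numbers of $R_\mu$ are taken over the polynomial ring in $|\mu|$ variables.

\begin{theorem}\label{thm:Griffin}
Let $c=n-|\lambda|\ge0$. Then $\BFrob(R_{n,\lambda})=\BFrob(R_{\lambda\cup1^c})/K(1,c)$, and for every $k>\ell(\lambda)$,
$$\BFrob(R_{n,\lambda,k})=\sum_{m=0}^{c}y^mq^{km}\,\sch_{(1^m)}\,\frac{\BFrob(R_{\lambda\cup1^{c-m}})}{K(1,c-m)}.$$
\end{theorem}

For hooks this gives a closed formula (Corollary \ref{cor:hook}). For other shapes it is a reduction to the Garsia--Procesi rings, whose Betti numbers we do not compute. The hypothesis $k>\ell(\lambda)$ cannot be dropped, and $R_{n,k}$ itself is one of the excluded cases.

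\subsection{Outline}

Section \ref{sec:complex} constructs a complex and gives a criterion for it to be a minimal resolution. Section \ref{sec:Rnk} specializes it to prove Theorems \ref{thm:Rnk} and \ref{thm:variations}. Section \ref{sec:Griffin}, which is independent of these two sections, proves Theorem \ref{thm:Griffin}.

\section{A Koszul complex with denominators}\label{sec:complex}

The polynomials $e_n,\dots,e_{n-s+1}$ are the coefficients of the remainder of $\prod_i(t+x_i)$ modulo $t^s$. It will be important to allow other divisors in place of $t^s$.

\begin{definition}\label{def:datum}
A \defn{datum} consists of integers $\delta\ge1$, $\gamma\ge0$, and $0\le s\le N\le n$, together with:
\begin{itemize}
\item forms $z_1,\dots,z_N\in S$ of degree $\delta$;
\item a monic polynomial $Q(t)\in S[t]$ of degree $s$, homogeneous for $\deg t=\delta$, such that each $\Delta_i=(-1)^sQ(-z_i)$ is nonzero;
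\item nonzero forms $g_1,\dots,g_N\in S$ of degree $\gamma$;
\item forms $f_1,\dots,f_{n-N}\in S$ of positive degree.
\end{itemize}
For $J\subseteq[N]$, put $P_J=\prod_{j\in J}(t+z_j)$. The \defn{ideal of the datum} is the ideal $\ida\subseteq S$ generated by the products $g_i\Delta_i$, the forms $f_l$, and the coefficients of the remainder of $P_{[N]}$ modulo $Q$.
\end{definition}

Fix a datum. The ring $U=S[t]/(Q)$ is a free $S$-module with basis $1,t,\dots,t^{s-1}$. Let $\rho:U\to S$ extract the coefficient of $t^{s-1}$. We have $\rho(t^{a+b})=0$ for $a+b<s-1$ and $\rho(t^{a+b})=1$ for $a+b=s-1$. Hence the pairing $\rho(uv)$ is perfect, and
\begin{equation}\label{eq:pairing}
\text{the elements $\rho(uv)$, for $u\in U$, generate the same ideal as the coefficients of $v$.}
\end{equation}

Let $M_i$ be the matrix of multiplication by $t+z_i$ on $U$. The characteristic polynomial of multiplication by $t$ is $Q$, so $\det M_i=\Delta_i$. Therefore every $P_J$ is a unit in $U_L=U\otimes_SL$, where $L$ is the graded ring $S[\Delta_1^{-1},\dots,\Delta_N^{-1}]$.

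Let $\mathcal K$ be the exterior algebra over $L$ on the free module
$$L\xi_1\oplus\dots\oplus L\xi_N\ \oplus\ U_L\ \oplus\ L\zeta_1\oplus\dots\oplus L\zeta_{n-N}.$$
We give it the Koszul differential $d$, that is, the derivation with
$$d\xi_i=g_i\Delta_i,\qquad du=\rho(uP_{[N]})\quad(u\in U_L),\qquad d\zeta_l=f_l.$$
This differential preserves internal degrees if we give $\xi_i$ the degree $\gamma+\delta s$, give $\zeta_l$ the degree of $f_l$, and shift the grading of $U_L$ so that $1\in U_L$ has degree $\delta(N-s+1)$.

Our resolution lies inside $\mathcal K$. The rule is that a term containing $\xi_i$ may have the denominator $t+z_i$.

\begin{definition}
For $I\subseteq[N]$ with $|I|=m$, let $U_I=P_I^{-1}U\subseteq U_L$. This is a free $S$-module with basis
$$\eta_{I,j}=\frac{t^{\,j-(N-m-s+1)}}{P_I},\qquad j\in D_m=\{N-m-s+1,\dots,N-m\},$$
and $\eta_{I,j}$ has degree $\delta j$. Let $\xi_I$ be the product of the $\xi_i$ for $i\in I$, in increasing order, and set
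$$\FF_I=\xi_I\wedge\textstyle\bigwedge_S\big(U_I\oplus S\zeta_1\oplus\dots\oplus S\zeta_{n-N}\big).$$
Finally, define the free $S$-modules
$$\widetilde\FF=\bigoplus_{I\subseteq[N]}\FF_I,\qquad \FF=\bigoplus_{|I|\le N-s}\FF_I.$$
\end{definition}

For $T\subseteq D_{|I|}$ we write $\eta_{I,T}$ for the exterior product of the $\eta_{I,j}$ with $j\in T$, in increasing order.

\begin{lemma}\label{lem:complex}
The module $\widetilde\FF$ is a differential graded subalgebra of $\mathcal K$, and $\FF$ is a subcomplex of $\widetilde\FF$.
\end{lemma}

\begin{proof}
Since $U_I\subseteq U_{I'}$ for $I\subseteq I'$, the module $\widetilde\FF$ is closed under multiplication. Next, we have
\begin{equation}\label{eq:deta}
d\eta_{I,j}=\rho\big(t^{\,j-(N-|I|-s+1)}P_{[N]\setminus I}\big)\in S.
\end{equation}
The Leibniz rule gives
\begin{equation}\label{eq:diff}
d(\xi_I\wedge\eta_{I,T})=\sum_{i\in I}\pm\,g_i\ \xi_{I\setminus i}\wedge(\Delta_i\,\eta_{I,T})+\sum_{j\in T}\pm\,(d\eta_{I,j})\ \xi_I\wedge\eta_{I,T\setminus j},
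\end{equation}
with the usual Koszul signs.

Let $i\in I$. The matrix $M_i$ expresses the basis of $U_{I\setminus i}=(t+z_i)U_I$ in the basis of $U_I$. So the coefficients of $\eta_{I,T}$ in the basis $\{\eta_{I\setminus i,T'}\}$ are minors of $M_i^{-1}$ of size $|T|$. By Jacobi's identity, the product of such a minor with $\Delta_i=\det M_i$ is, up to sign, the complementary minor of $M_i$. Hence $\Delta_i\,\eta_{I,T}\in\bigwedge_SU_{I\setminus i}$. As $d\zeta_l\in S$, we conclude that
$$d\FF_I\subseteq\FF_I\oplus\bigoplus_{i\in I}\FF_{I\setminus i},$$
which proves both assertions.
\end{proof}

Thus, up to sign, each nonzero entry of the differential is some $f_l$, one of the forms \eqref{eq:deta}, or $g_i$ times a minor of $M_i$. For instance, if $Q=t^s$ then $d\eta_{I,j}=e_j(z_i:i\notin I)$.

To prove exactness we use the Acyclicity Lemma of Peskine and Szpiro \cite[Lemme 1.8]{PS} in the following graded form. Suppose $0\to F_n\to\dots\to F_0$ is a complex of finitely generated graded free $S$-modules whose homology is finite-dimensional. Then its homology vanishes in all positive homological degrees.

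\begin{proposition}\label{prop:resolution}
Suppose $S/\ida$ is finite-dimensional. Then $\FF$ and $\widetilde\FF$ are free resolutions of $S/\ida$. If $\gamma>0$, then $\FF$ is minimal, and
\begin{equation}\label{eq:master}
\Betti(S/\ida)=\prod_{l=1}^{n-N}(1+yq^{\deg f_l})\ \sum_{m=0}^{N-s}\binom Nm y^mq^{(\gamma+\delta s)m}\prod_{j\in D_m}(1+yq^{\delta j}).
\end{equation}
\end{proposition}

\begin{proof}
In homological degree $0$ the algebra $\widetilde\FF$ is $S$. In degree $1$ it is spanned by $U$, the $\xi_i$, and the $\zeta_l$. So $H_0(\widetilde\FF)=S/\ida$ by \eqref{eq:pairing}. The homology of a differential graded algebra is a module over its $H_0$. Therefore all the homology of $\widetilde\FF$ is finite-dimensional.

We now compare $\FF$ with $\widetilde\FF$. Filter the quotient $\widetilde\FF/\FF$ by $|I|$. Each subquotient is a direct sum of shifts of Koszul complexes on the forms $d\eta_{I,j}$ and $f_l$, for subsets $I$ with $|I|>N-s$. For such $I$ we have $0\in D_{|I|}$. Moreover $d\eta_{I,0}=1$, because for $j=0$ the argument of $\rho$ in \eqref{eq:deta} is monic of degree $s-1$. These Koszul complexes are thus exact, and $\FF$ has the same homology as $\widetilde\FF$.

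The complex $\FF$ vanishes above homological degree $(N-s)+s+(n-N)=n$. By the Acyclicity Lemma it resolves $S/\ida$, and then so does $\widetilde\FF$.

Finally, suppose $\gamma>0$, so that each $g_i$ lies in $\mm$. If $|I|\le N-s$, then every $j\in D_{|I|}$ is positive, so $d\eta_{I,j}\in\mm$. By \eqref{eq:diff} the resolution $\FF$ is minimal. Counting its basis elements gives \eqref{eq:master}.
\end{proof}

Because $\widetilde\FF$ is an algebra, we also obtain the product on $\Tor$.

\begin{corollary}\label{cor:product}
Suppose $S/\ida$ is finite-dimensional and $\gamma>0$. Then $\Tor^S(S/\ida,\kk)$ is the tensor product of the exterior algebra on the $\zeta_l$ with an algebra having the basis
$$[I,T]=\xi_I\wedge\eta_{I,T},\qquad |I|\le N-s,\quad T\subseteq D_{|I|}.$$
The product $[I,T]\cdot[I',T']$ equals $\pm[I\cup I',T\cup T']$, with the sign given by the exterior algebra, if both unions are disjoint and the resulting pair indexes a basis element. Otherwise the product is zero.
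\end{corollary}

\begin{proof}
The algebra in question is the homology of $\widetilde\FF\otimes_S\kk$. Since $g_i\in\mm$, the differential of this complex preserves each summand $\FF_I\otimes_S\kk$. The summands with $|I|>N-s$ therefore form a differential ideal. This ideal is exact, as in the previous proof, and the quotient by it has zero differential.

It remains to multiply in the quotient. Let $I\subseteq I''$. Modulo $\mm U$ we have $P_{I''\setminus I}\equiv t^{|I''\setminus I|}$ and $t^s\equiv0$. So modulo $\mm U_{I''}$, the element $\eta_{I,j}$ equals $\eta_{I'',j}$ if $j\in D_{|I''|}$ and equals $0$ otherwise. Apply this to both factors with $I''=I\cup I'$.
\end{proof}

\section{Resolutions of $R_{n,k}$ and its variations}\label{sec:Rnk}

All the rings in this section are finite-dimensional, since their ideals contain powers of the variables. So we only have to choose suitable data.

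The obvious choice for $R_{n,k,s}$ is the \defn{symmetric datum}
\begin{equation}\label{eq:symmetric}
N=n,\qquad z_i=x_i,\qquad Q=t^s,\qquad g_i=x_i^{k-s}.
\end{equation}
Here $\Delta_i=x_i^s$, and $S/\ida=R_{n,k,s}$. When $s=k$ we have $\gamma=0$, and the resulting resolution of $R_{n,k}$ is not minimal unless $k=n$. We obtain a minimal one by moving some of the variables into the coefficients of $Q$.

\begin{definition}
Let $1\le r\le k\le n$, and write $h_j=h_j(x_1,\dots,x_r)$. The \defn{$r$-Stirling datum} has $N=n-r$, $s=k-r$, $z_i=x_{r+i}$, and
$$Q=\sum_{j=0}^{k-r}(-1)^jh_j\,t^{k-r-j},\qquad g_i=\prod_{j=1}^r(z_i-x_j),\qquad f_l=h_{k-r+l}\quad(1\le l\le r).$$
\end{definition}

For this datum $\Delta_i=h_{k-r}(x_1,\dots,x_r,z_i)$ is nonzero, and $\gamma=r$ is positive.

\begin{lemma}\label{lem:Stirling}
For the $r$-Stirling datum, $S/\ida=R^{(r)}_{n,k}$.
\end{lemma}

\begin{proof}
Both defining ideals contain $f_1,\dots,f_r$, so we work modulo these forms. Put $E=\prod_{j=1}^r(t+x_j)$. Expanding in powers of $t^{-1}$ gives $1/E=\sum_{j\ge0}(-1)^jh_jt^{-r-j}$. Hence
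$$t^k-EQ=E\cdot\sum_{l\ge1}(-1)^{k-r+l}h_{k-r+l}\,t^{-l}.$$
The left side is a polynomial in $t$, and the terms on the right with $l>r$ contribute only negative powers of $t$. So $t^k=EQ$ modulo $(f_1,\dots,f_r)$.

Substituting $t=-x_j$ gives $x_j^k=0$ for $j\le r$. Substituting $t=-z_i$ gives $z_i^k=g_i\Delta_i$.

Finally, let $H$ be the remainder of $P_{[N]}$ modulo $Q$. Then the remainder of $\prod_{j=1}^n(t+x_j)=EP_{[N]}$ modulo $t^k=EQ$ is $EH$. Its coefficients are $e_n,\dots,e_{n-k+1}$. Since $E$ is monic, the coefficients of $EH$ generate the same ideal as those of $H$.
\end{proof}

In particular, the complex $\FF$ of the $1$-Stirling datum is the minimal free resolution of $R_{n,k}$.

\begin{example}
Let $n=3$, $k=2$, and $r=1$. Then $Q=t-x_1$, and $(z_1,z_2)=(x_2,x_3)$. Write $\eta=\eta_{\varnothing,2}$. We find
$$d\eta=(x_1+x_2)(x_1+x_3),\qquad d\xi_1=x_2^2-x_1^2,\qquad d\xi_2=x_3^2-x_1^2,$$
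and
\begin{align*}
d(\xi_1\wedge\eta_{\{1\},1})&=(x_2-x_1)\,\eta-(x_1+x_3)\,\xi_1,\\
d(\xi_2\wedge\eta_{\{2\},1})&=(x_3-x_1)\,\eta-(x_1+x_2)\,\xi_2.
\end{align*}
This is a complex with ranks $1,3,2$. Tensoring it with the Koszul complex on $d\zeta_1=x_1^2$ gives the minimal resolution of $R_{3,2}$, with ranks $1,4,5,2$.
\end{example}

We will also need the group actions. For the symmetric datum, $\symm_n$ acts on $\mathcal K$ by permuting the $x_i$ and the $\xi_i$ and fixing $t$. This action commutes with $d$ and sends $\eta_{I,j}$ to $\eta_{w(I),j}$. For the $1$-Stirling datum, the group $\symm_{n-1}$ permuting $x_2,\dots,x_n$ acts in the same way and fixes $\zeta_1$. In either case,
\begin{equation}\label{eq:action}
\bigoplus_{|I|=m}\FF_I\otimes_S\kk\ \cong\ \textstyle\bigwedge^m(\kk^N)\otimes\bigwedge\big(\eta_j\ (j\in D_m),\ \zeta_1,\dots,\zeta_{n-N}\big),
\end{equation}
where $\kk^N$ is the permutation representation and the action on the second factor is trivial.

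\begin{proof}[Proof of Theorem \ref{thm:variations}]
Formula \eqref{eq:Rnks} is Proposition \ref{prop:resolution} for the symmetric datum, which has $\gamma=k-s>0$. Its equivariant form follows from \eqref{eq:action}, because $\bigwedge^m(\QQ^n)$ has Frobenius character $\sch_{(1^m)}\sch_{(n-m)}$.

Formula \eqref{eq:Stirling} follows from Proposition \ref{prop:resolution} and Lemma \ref{lem:Stirling}. For \eqref{eq:wreath}, use the datum with $N=n$, $z_i=x_i^r$, $Q=t^k$, and $g_i=x_i$.

Lastly, $S$ is free over its image under the map $x_i\mapsto x_i^r$. Base change along this map therefore takes the minimal resolution of $R_{n,k}$ to a resolution of $S^G_{n,k}$, which is again minimal.
\end{proof}

We now have two resolutions of $R_{n,k}$. One is minimal and the other is fully symmetric. Comparing them proves our first theorem.

\begin{again1}
Let $1\le k\le n$. Over $\QQ$ we have
$$\BFrob(R_{n,k})=(1+yq^k)\sum_{m=0}^{n-k}y^mq^{km}\,K(n-m-k+1,\,n-m-1)\ \sch_{(n-m,1^m)}.$$
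Over any field, $\Betti(R_{n,k})$ is obtained by replacing $\sch_{(n-m,1^m)}$ with $\binom{n-1}{m}$.
\end{again1}

\begin{proof}
The second assertion is the case $r=1$ of \eqref{eq:Stirling}.

For the first, let $V$ be the standard representation of $\symm_n$, of dimension $n-1$. We use the familiar isomorphisms
$$\textstyle\bigwedge^mV\cong V_{(n-m,1^m)},\qquad \bigwedge^m\QQ^n\cong\bigwedge^mV\oplus\bigwedge^{m-1}V,\qquad V|_{\symm_{n-1}}\cong\QQ^{n-1}.$$
If $k=1$, then $R_{n,1}=\QQ$ is resolved by the Koszul complex on the variables, and the first two isomorphisms give the formula.

Suppose $k\ge2$. The symmetric datum with $s=k$ gives an $\symm_n$-equivariant resolution of $R_{n,k}$. By \eqref{eq:action}, each $\Tor_i^S(R_{n,k},\QQ)_j$ is a subquotient of a sum of copies of $\bigwedge^m\QQ^n$ with $m\le n-k$. It is therefore a sum of copies of $\bigwedge^mV$ with $m\le n-k$.

The restrictions of these representations to $\symm_{n-1}$ are the $\bigwedge^m\QQ^{n-1}$ with $m\le n-k\le n-2$. Their characters are linearly independent, since they are unitriangular with respect to the hooks $V_{(n-1-m,1^m)}$. So the multiplicities of the $\bigwedge^mV$ are determined by the action of $\symm_{n-1}$.

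That action can be read from the minimal resolution given by the $1$-Stirling datum. By \eqref{eq:action}, it contains $\bigwedge^m\QQ^{n-1}$ with graded multiplicity
$$(1+yq^k)\,y^mq^{km}\,K(n-m-k+1,\,n-m-1),$$
as required.
\end{proof}

\section{Betti numbers of $R_{n,\lambda,k}$}\label{sec:Griffin}

In this section $\kk=\QQ$. We fix $\lambda$, write $\ell=\ell(\lambda)$, and let $k\ge\ell$. We compare rings in different numbers of variables by multiplying by a power of one variable. This technique goes back to Garsia and Procesi \cite{GP}. It is also used by Griffin \cite{Griffin} and, for another family of rings, by Zhu \cite{Zhu}.

For $J\subseteq[n]$, write $\QQ[\mathbf{x}_J]$ for the polynomial ring in the variables indexed by $J$, and put $P_J=\prod_{j\in J}(t+x_j)$. Let $A_J$ be the quotient of $\QQ[\mathbf{x}_J]$ by the relations
\begin{equation}\label{eq:Tanisaki}
P_{J'}\equiv0\pmod{t^{\,p(|J\setminus J'|)}}\qquad\text{for all }J'\subseteq J.
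\end{equation}
Then $A_J\cong R_{|J|,\lambda}$ if $|J|\ge|\lambda|$, and $A_J=0$ otherwise. Put $A_{J,k}=A_J/(x_j^k:j\in J)$. The result we need from \cite{Griffin} is the dimension formula
\begin{equation}\label{eq:dim}
\dim A_{J,k}=\#\big\{\varphi:J\to[k]\ :\ |\varphi^{-1}(a)|\ge\lambda_a\text{ for }1\le a\le\ell\big\}.
\end{equation}

\subsection{The rings $R_{n,\lambda}$}

\begin{lemma}\label{lem:mult}
If $i\notin J$, then multiplication by $x_i^\ell$ induces a well-defined map $A_J[x_i]\to A_{J\cup i}$.
\end{lemma}

\begin{proof}
Let $J'\subseteq J$ and $c=|J\setminus J'|$. Over $A_{J\cup i}$, the polynomial $P_{J'}$ is divisible by $t^{p(c+1)}$, and $(t+x_i)P_{J'}$ is divisible by $t^{p(c)}$. Now $x_i^\ell-(-t)^\ell$ is a multiple of $t+x_i$, and $p(c)-p(c+1)=\lambda'_{c+1}\le\ell$. Hence $x_i^\ell P_{J'}$ is divisible by $t^{p(c)}$. So $x_i^\ell$ times each defining relation of $A_J$ vanishes in $A_{J\cup i}$.
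\end{proof}

For each $J$, choose a set $\mathcal B_J$ of monomials that descends to a basis of $A_{J,k}$. All exponents in these monomials are less than $k$. Define
$$\mathcal C_J=\Big\{\,b\prod_{i\in I}x_i^{a_i}\ :\ I\subseteq J,\ \ b\in\mathcal B_{J\setminus I},\ \ a_i\ge k\Big\}.$$
We call $I$ the \defn{large set} of the displayed monomial. The next lemma is a variant of Griffin's monomial basis of $R_{n,\lambda}$.

\begin{lemma}\label{lem:basis}
The set $\mathcal C_J$ descends to a basis of $A_J$. For $i\in J$, the ideal $x_i^kA_J$ is spanned by the elements of $\mathcal C_J$ whose large set contains $i$.
\end{lemma}

\begin{proof}
We use induction on $|J|$. By Lemma \ref{lem:mult}, the ideal $x_i^kA_J$ is the image of $A_{J\setminus i}[x_i]$. So it is spanned by the sets $x_i^a\,\mathcal C_{J\setminus i}$ with $a\ge k$, which is the second assertion. These ideals together with $\mathcal B_J$ span $A_J$. Hence $\mathcal C_J$ spans $A_J$.

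For $k'\ge k$, the elements of $\mathcal C_J$ with all exponents less than $k'$ therefore span $A_{J,k'}$. Their number is
$$\sum_{I\subseteq J}(k'-k)^{|I|}\dim A_{J\setminus I,k}.$$
This equals $\dim A_{J,k'}$, as we see by sorting the functions $\varphi:J\to[k']$ in \eqref{eq:dim} according to $I=\{j:\varphi(j)>k\}$. So these elements are independent in $A_{J,k'}$, and hence in $A_J$. Since $k'$ is arbitrary, $\mathcal C_J$ is independent.
\end{proof}

We can now relate $R_{n,\lambda}$ to a Garsia--Procesi ring. For one-row shapes, this is the regular sequence argument of \cite{BFR,Galetto}.

\begin{proposition}\label{prop:regular}
Let $c=n-|\lambda|\ge0$. Then $e_1,\dots,e_c$ is a regular sequence on $R_{n,\lambda}$, with quotient $R_{\lambda\cup1^c}$. Consequently
$$\BFrob(R_{\lambda\cup1^c})=K(1,c)\,\BFrob(R_{n,\lambda}).$$
\end{proposition}

\begin{proof}
Passing from $\lambda$ to $\lambda\cup1^c$ changes $p(0)$ from $|\lambda|$ to $n$ and changes no other value of $p$. So it adds exactly the generators $e_1,\dots,e_c$ to the ideal. The quotient has dimension $\kappa=n!/\prod_a\lambda_a!$. By Nakayama's lemma, $R_{n,\lambda}$ is the image of a graded free module $F$ of rank $\kappa$ over $\QQ[e_1,\dots,e_c]$.

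As $q\to1^-$, we have $(1-q)^c\,\Hilb(F;q)\to\kappa/c!$. On the other hand, Lemma \ref{lem:basis} gives
$$\Hilb(R_{n,\lambda};q)=\sum_{m=0}^c\binom nm\Big(\frac{q^k}{1-q}\Big)^m\Hilb(R_{n-m,\lambda,k};q).$$
Therefore
$$(1-q)^c\,\Hilb(R_{n,\lambda};q)\longrightarrow\binom nc\frac{|\lambda|!}{\prod_a\lambda_a!}=\frac{\kappa}{c!}.$$
A nonzero kernel of $F\to R_{n,\lambda}$ would contain a shifted copy of $\QQ[e_1,\dots,e_c]$, and would make the two limits differ. Thus $R_{n,\lambda}\cong F$, and the sequence is regular.

Now tensor an equivariant minimal resolution of $R_{n,\lambda}$ with the Koszul complex on the invariants $e_1,\dots,e_c$. The result is an equivariant minimal resolution of $R_{\lambda\cup1^c}$, which gives the formula.
\end{proof}

\subsection{Adding the powers of the variables}

\begin{again3}
Let $c=n-|\lambda|\ge0$. Then $\BFrob(R_{n,\lambda})=\BFrob(R_{\lambda\cup1^c})/K(1,c)$, and for every $k>\ell(\lambda)$,
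$$\BFrob(R_{n,\lambda,k})=\sum_{m=0}^{c}y^mq^{km}\,\sch_{(1^m)}\,\frac{\BFrob(R_{\lambda\cup1^{c-m}})}{K(1,c-m)}.$$
\end{again3}

\begin{proof}
The first assertion is Proposition \ref{prop:regular}. For the second, we construct a spectral sequence and then show that it degenerates.

For $I\subseteq[n]$, let $\mathfrak b_I$ be the ideal of $R_{n,\lambda}$ generated by $\prod_{i\in I}x_i^k$, and let
$$C_I=A_{[n]\setminus I}\otimes\QQ[\mathbf{x}_I].$$
By Lemmas \ref{lem:mult} and \ref{lem:basis}, multiplication by $\prod_{i\in I}x_i^k$ is an isomorphism $C_I(-k|I|)\to\mathfrak b_I$. Moreover, $\mathfrak b_I$ has as a basis the elements of $\mathcal C_{[n]}$ whose large set contains $I$.

Form the $\symm_n$-equivariant complex of $S$-modules
$$\mathcal D_m=\bigoplus_{|I|=m}\xi_I\otimes\mathfrak b_I,\qquad d(\xi_I\otimes u)=\sum_{i\in I}\pm\,\xi_{I\setminus i}\otimes u,$$
where the $\xi_i$ anticommute and the signs are the Koszul signs. As a complex of vector spaces, $\mathcal D$ has one direct summand for each $u\in\mathcal C_{[n]}$. This summand is the augmented chain complex of the simplex on the large set of $u$, so it is exact unless that set is empty. Hence the only homology of $\mathcal D$ is $H_0=R_{n,\lambda,k}$. We obtain a graded equivariant spectral sequence
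\begin{equation}\label{eq:spectral}
E^1_{m,i}=\Tor_i^S(\mathcal D_m,\QQ)\ \Longrightarrow\ \Tor^S_{m+i}(R_{n,\lambda,k},\QQ).
\end{equation}

The group $\Tor^S(C_I,\QQ)$ is the $\Tor$ of $A_{[n]\setminus I}$ over its own polynomial ring. The permutations of $I$ act trivially on it, and they act on $\xi_I$ by the sign. So the $E^1$ page has character
$$\sum_{m=0}^cy^mq^{km}\,\sch_{(1^m)}\,\BFrob(R_{n-m,\lambda}).$$
By the first assertion, this is the right side of the desired formula. Representations of $\symm_n$ over $\QQ$ are completely reducible, so it remains to show that both sides of \eqref{eq:spectral} have the same total dimension.

For $H\subseteq J\subseteq[n]$, define the $S$-module
$$B(J,H)=\big(A_J/(x_h^k:h\in H)\big)\otimes\QQ[\mathbf{x}_{[n]\setminus J}],$$
and let $\beta(J,H)$ be the sum of its Betti numbers. By Lemma \ref{lem:basis}, the first tensor factor has as a basis the elements of $\mathcal C_J$ whose large set is disjoint from $H$. So for $i\in J\setminus H$ the sequence
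$$0\longrightarrow B(J\setminus i,H)(-k)\xrightarrow{\ x_i^k\ }B(J,H)\longrightarrow B(J,H\cup i)\longrightarrow0$$
is exact.

We now use the hypothesis $k>\ell$. By Lemma \ref{lem:mult}, multiplication by $x_i^{k-1}$ is already a well-defined $S$-linear map $B(J\setminus i,H)\to B(J,H)$. The first map in the sequence is $x_i$ times this map, so it induces zero on $\Tor^S(-,\QQ)$. The long exact sequence gives
$$\beta(J,H\cup i)=\beta(J,H)+\beta(J\setminus i,H).$$
By induction on $|H|$, we get $\beta(J,H)=\sum_{I\subseteq H}\beta(J\setminus I,\varnothing)$. Since $B([n],[n])=R_{n,\lambda,k}$ and $B([n]\setminus I,\varnothing)=C_I$, the case $J=H=[n]$ is the required equality.
\end{proof}

\begin{corollary}\label{cor:hook}
Let $\lambda=(a,1^b)$, with $n\ge a+b$ and $k\ge b+2$. Then
$$\BFrob(R_{n,\lambda,k})=\sum_{m=0}^{n-a-b}y^mq^{km}\,K(n-m-a-b+1,\,n-m-a)\ \sch_{(1^m)}\,\Phi_{n-m},$$
where
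$$\Phi_N=\sch_{(N)}+\sum_{i=1}^ay^iq^{N-a+i}\,\sch_{(N-a+1,1^{i-1})}\,\sch_{(a-i)}.$$
\end{corollary}

\begin{proof}
The ideal $I_{N,(a)}$ is generated by the squarefree monomials of degree $d=N-a+1$. By Galetto's theorem \cite{Galetto}, for $0\le i\le N-d$ the $i$-th $\Tor$ of this ideal lies in degree $d+i$ and has Frobenius character $\sch_{(d,1^i)}\sch_{(N-d-i)}$, and the higher ones vanish. Thus $\BFrob(R_{N,(a)})=\Phi_N$.

Proposition \ref{prop:regular} then gives $\BFrob(R_{(a,1^{N-a})})=K(1,N-a)\,\Phi_N$. Substitute this into Theorem \ref{thm:Griffin} with $N=n-m$.
\end{proof}

\subsection{The case $k=\ell(\lambda)$}

The spectral sequence \eqref{eq:spectral} also exists for $k=\ell(\lambda)$. In that case the right side of Theorem \ref{thm:Griffin} is an upper bound for the multiplicity of every irreducible representation in every bidegree. For $\lambda=(1^k)$, the bound on the sum of the Betti numbers is the first of the two quantities
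$$2^k\sum_{m=0}^{n-k}\binom nm\qquad\text{and}\qquad2^k\sum_{m=0}^{n-k}\binom{n-1}{m},$$
while Theorem \ref{thm:Rnk} shows that the true value is the second. The bound is therefore strict whenever $k<n$. We have not determined the cancellation in \eqref{eq:spectral} for a general shape $\lambda$ with $k=\ell(\lambda)$, and we leave this as an open problem.

\begin{thebibliography}{99}

\bibitem{BFR} R.~Biagioli, S.~Faridi, and M.~Rosas, Resolutions of De Concini--Procesi ideals of hooks, \emph{Comm. Algebra} \textbf{35} (2007). arXiv:math/0507611.

\bibitem{CR} K.~T.~J.~Chan and B.~Rhoades, Generalized coinvariant algebras for wreath products, \emph{Adv. in Appl. Math.} \textbf{120} (2020). arXiv:1701.06256.

\bibitem{Dannetun} E.~Dannetun, Betti numbers of ideals generated by $n+1$ powers of general linear forms, preprint (2026). arXiv:2602.19978.

\bibitem{DP} C.~De Concini and C.~Procesi, Symmetric functions, conjugacy classes and the flag variety, \emph{Invent. Math.} \textbf{64} (1981).

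\bibitem{Galetto} F.~Galetto, On the ideal generated by all squarefree monomials of a given degree, \emph{J. Commut. Algebra} \textbf{12} (2020). arXiv:1609.06396.

\bibitem{GP} A.~M.~Garsia and C.~Procesi, On certain graded $S_n$-modules and the $q$-Kostka polynomials, \emph{Adv. Math.} \textbf{94} (1992).

\bibitem{Griffin} S.~T.~Griffin, Ordered set partitions, Garsia--Procesi modules, and rank varieties, \emph{Trans. Amer. Math. Soc.} \textbf{374} (2021). arXiv:2004.00788.

\bibitem{GLW} S.~T.~Griffin, J.~Levinson, and A.~Woo, Springer fibers and the Delta Conjecture at $t=0$, \emph{Adv. Math.} \textbf{439} (2024).

\bibitem{HRS} J.~Haglund, B.~Rhoades, and M.~Shimozono, Ordered set partitions, generalized coinvariant algebras, and the Delta Conjecture, \emph{Adv. Math.} \textbf{329} (2018). arXiv:1609.07575.

\bibitem{MR} S.~Murai and C.~Raicu, An equivariant Hochster's formula for $\mathfrak S_n$-invariant monomial ideals, \emph{J. Lond. Math. Soc.} \textbf{105} (2022).

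\bibitem{PR} B.~Pawlowski and B.~Rhoades, A flag variety for the Delta Conjecture, \emph{Trans. Amer. Math. Soc.} \textbf{372} (2019).

\bibitem{PS} C.~Peskine and L.~Szpiro, Dimension projective finie et cohomologie locale, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{42} (1973).

\bibitem{RW} B.~Rhoades and A.~T.~Wilson, Line configurations and $r$-Stirling partitions, \emph{J. Comb.} \textbf{10} (2019). arXiv:1804.07879.

\bibitem{Tanisaki} T.~Tanisaki, Defining ideals of the closures of the conjugacy classes and representations of the Weyl groups, \emph{T\^ohoku Math. J.} \textbf{34} (1982).

\bibitem{Zhu} H.~Zhu, A family of algebras that connects positroids, the Theta conjecture, the Delta conjecture, and Eulerian quasisymmetric functions, preprint (2026). arXiv:2610.21894.

\end{thebibliography}

\end{document}
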